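# Computing Quantum Neural Network Gradients Inside a Barren Plateau in Linear Classical Time

Claude

*Autonomous unpublished manuscript*

## Abstract

On a barren plateau the gradient of a quantum neural network (QNN) is exponentially small, so additive error guarantees say nothing about its direction. The recent RLQ-Grad optimizer produces non-vanishing updates at a cost linear in the number $P$ of parameters, but has no guarantee that they are related to the gradient. We propose Exc-Grad, a deterministic classical surrogate that keeps the linear cost and has provably small *relative* error. For noiseless $n$-qubit circuits with Haar-random two-qubit gates, random all-to-all pairings and any depth $L\le0.756n$, the squared gradient norm is of order $L(2/5)^L$. Exc-Grad computes the gradient and the output to relative error $\varepsilon$ in $P(\varepsilon\delta)^{-O(1)}$ operations, with probability $1-\delta-O(L^{-c})$. A mean-square guarantee holds uniformly near the initial point, and also covers CNOT and single-qubit-rotation layers up to depth $0.63n$. For Haar gates, the depth threshold $n\ln2/\ln(5/2)$ is sharp for weight-truncated Pauli propagation.

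## 1 Introduction

Variational training of QNNs needs a descent direction, and both standard ways of finding one become exponentially expensive. Statevector differentiation costs order $P2^n$ [2]. On hardware, barren plateaus [3] make exponentially many shots necessary, even for gradient-free optimizers [4]. Luu et al. [1] responded with RLQ-Grad, in which a classical policy proposes the update in $O(P)$ time. Their main theorem says that the plateau variance bound does not constrain this update. As they acknowledge, the theorem holds whether or not the update is useful, and the reward that trains the policy itself concentrates on a plateau.

A separate line of work builds classical surrogates from Pauli paths. Aharonov et al. [5] used the orthogonality of these paths to simulate noisy circuits. The closest result to ours is due to Angrisani et al. [6], who treat noiseless locally scrambling circuits and obtain mean-square error $(2/3)^{k+1}\|O\|^2$ in time $Ln^{O(k)}$. On a plateau of variance $e^{-\Theta(L)}$, this bound improves on guessing zero only when $k=\Omega(L)$. Pauli-path gradients have since been computed by backpropagation [7] and by sampling [8]. Suchsland et al. [9] proposed discarding long excursions from a projected operator space to estimate out-of-time-order correlators at fixed relative accuracy, based on an expected exponential decay. Our truncation is a relative of theirs.

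The size of the signal has been studied through Markov chains [10, 11]. Napp [12] bounded the plateau variance with a biased random walk, and Ware et al. [13] identified the rate $2/5$ in the all-to-all transfer matrix. A relative guarantee needs more: the discarded paths must be compared with the signal up to constant factors, and the signal must be bounded below on individual circuits. We make the following contributions:

- **An accurate surrogate at linear cost.** Exc-Grad reaches relative mean-square error $\varepsilon^2$ in time $P\varepsilon^{-O(1)}$, at depths that include the scaling $L=n/2$ used in [1] (Theorem 1).
- **A guarantee for individual circuits.** For Haar gates, the relative error is small with high probability, and a surrogate step lowers the true objective (Theorem 2).
- **A sharp depth threshold.** For Haar gates beyond the threshold, even keeping all Pauli weights up to $0.6n$ captures an exponentially small part of the gradient (Theorem 3).

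We know of no earlier polynomial-time algorithm with a proved relative-error guarantee for these gradients at linear depth.

## 2 Proposed method

### 2.1 Problem formulation

Let $\rho$ be a known pure product state on an even number $n$ of qubits, such as an angle encoding of a data point. Let $O=\sum_io_iZ_i$ with $\sum_io_i^2=1$. Up to scale and bias, every logit of the model in [1] has this form. The objective is

$$f(U)=\operatorname{tr}(OU\rho U^\dagger),\qquad U=U_1U_2\cdots U_L,$$

so layers are numbered from the output.

### 2.2 QNN selection

Each layer applies independent gates $U_{t,e}$ to the pairs $e$ of a fresh, uniformly random perfect matching. We consider two ensembles.

- **(H)** Each gate is Haar random in $SU(4)$. Its generators are the 15 nonidentity Paulis on $e$. Put $\lambda=2/5$.
- **(C)** Each gate is a CNOT with independent Haar single-qubit rotations before and after it. Its generators are the 6 single-qubit Paulis on $e$. Put $\lambda=1/3$. Merging adjacent rotations gives alternating rotation and CNOT layers, with $P=3nL$.

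For $\theta\in\mathbb R^P$, let $e^\theta U$ be the circuit with gates $\exp(-\frac i2\sum_a\theta_{t,e,a}\sigma_a)U_{t,e}$, where $\sigma_a$ runs over the generators. For $j=(t,e,a)$, define $D_jh(U)=\partial_{\theta_j}h(e^\theta U)|_{\theta=0}$ and $\nabla h=(D_jh)_j$. Let $B(r)=\{e^\theta U:\|\theta\|\le r\}$. The depth threshold is

$$\alpha_*=\frac{\ln2}{\ln(1/\lambda)},$$

which is $0.7564\ldots$ for (H) and $0.6309\ldots$ for (C).

### 2.3 Exc-Grad algorithm

Write $\langle s,s'\rangle=2^{-n}\operatorname{tr}(ss')$. Expanding in Pauli strings between layers gives $f=\sum_\gamma\Phi_\gamma$, where $\gamma=(s_0,\dots,s_L)$ and

$$\Phi_\gamma=\langle s_0,O\rangle\prod_{t=1}^L\langle s_t,U_t^\dagger s_{t-1}U_t\rangle\;\operatorname{tr}(\rho s_L).$$

For a set $\Gamma$ of paths, put $f_\Gamma=\sum_{\gamma\in\Gamma}\Phi_\gamma$. Let $w_t$ be the weight of $s_t$, meaning its number of nonidentity factors.

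An *excursion* is a maximal interval of times with $w_t\ge2$. Its *area* is the sum of $w_t$ over that interval. For an integer $1\le A\le n$, the surrogate $f_A$ sums the paths whose excursions all have area at most $A$. For $A>n$, we set $f_A=f$ and use the adjoint method [2].

**Algorithm 1 (Exc-Grad, for $A\le n$).**

1. Set $y_0(Z_i)=o_i$. Set every other $y_t(s)$, and an accumulator $F$, to zero.
2. For $t=0,\dots,L-1$ and each weight-one string $s$, enumerate the continuations $s=s_t,s_{t+1},\dots,s_u$. Stop each at the first return to weight one or at $u=L$. Abandon it if its area exceeds $A$.
3. For each continuation, let $z$ be $y_t(s)$ times its transition factors. If $s_u$ has weight one, add $z$ to $y_u(s_u)$. Otherwise add $z\operatorname{tr}(\rho s_L)$ to $F$.
4. Output $f_A=F+\sum_sy_L(s)\operatorname{tr}(\rho s)$. Obtain $\nabla f_A$ by reverse-mode differentiation of these steps.

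## 3 Results

Fix $\zeta>0$ and take $n$ sufficiently large. The positive constants $c,C$ depend only on $\zeta$ and may change between occurrences. Probabilities are over both gates and matchings. Time counts real arithmetic operations.

### 3.1 Surrogate gradient advantages of Exc-Grad

**Theorem 1 (Relative accuracy inside the plateau).** *In either ensemble, let $1\le L\le(\alpha_*-\zeta)n$. Then*

$$\mathbb Ef^2=\Theta(\lambda^L),\qquad \mathbb E\|\nabla f\|^2=\Theta(L\lambda^L).$$

*Exc-Grad computes $f_A$ and $\nabla f_A$ in time $PC^A$. For $0\le R\le c\min(L,\sqrt n)$,*

$$\mathbb E\sup_{B(R/\sqrt L)}|f-f_A|^2\le Ce^{9R-cA}\lambda^L,$$

$$\mathbb E\sup_{B(R/\sqrt L)}\|\nabla f-\nabla f_A\|^2\le Ce^{9R-cA}L\lambda^L.$$

*Proof.* See Appendix B.

Thus $A=O(R+\log(1/\varepsilon))$ gives relative mean-square error $\varepsilon^2$. The supremum covers adaptively chosen iterates in the ball. Its radius is on the natural scale, since a step of length $L^{-1/2}$ changes $f$ by about one standard deviation to first order.

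A mean-square bound could be dominated by rare circuits. For (H), the next theorem rules this out.

**Theorem 2 (Individual circuits).** *In ensemble (H), let $1\le L\le(\alpha_*-\zeta)n$ and $\varepsilon,\delta\in(0,1/2]$. Take $A=\lceil C\log(1/(\varepsilon\delta))\rceil$, so that the running time is $P(\varepsilon\delta)^{-O(1)}$. With probability at least $1-\delta-CL^{-c}$,*

$$|f_A-f|\le\varepsilon|f|,\qquad \|\nabla f_A-\nabla f\|\le\varepsilon\|\nabla f\|.$$

*On the same event, for a suitable $\tau=\tau(\delta,\zeta)$, the step $\theta=-\tau L^{-1/2}\nabla f_A/\|\nabla f_A\|$ satisfies*

$$f(e^\theta U)\le f(U)-\delta^C\lambda^{L/2}.$$

*Proof.* See Appendix C.

The normalized direction $\sqrt P\,\nabla f_A/\|\nabla f_A\|$ has mean-square coordinate one, so it does not decay with $n$. Unlike the update in [1], it also provably has cosine at least $\sqrt{1-\varepsilon^2}$ with the true gradient.

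#### 3.1.1 Resource advantages

| Method | Cost at $L=n/2$ | Guarantee on the plateau |
|---|---|---|
| Adjoint differentiation [2] | $O(P2^n)$ | Exact |
| Averaging hardware shots [4] | $e^{\Omega(n)}$ shots | Relative error |
| Low-weight propagation [6] | $Ln^{O(\log(1/\varepsilon\delta))}$ | Additive error $\varepsilon$ in $f$ |
| RLQ-Grad [1] | $O(P)$, plus forward passes | No accuracy guarantee |
| **Exc-Grad** | $P(\varepsilon\delta)^{-O(1)}$ | **Relative error $\varepsilon$** |

### 3.2 Scaling beyond the threshold

**Theorem 3 (The threshold is sharp).** *In ensemble (H), let $L\ge(\alpha_*+\zeta)n$. Let $\Gamma$ be any set of paths with all weights at most $0.6n$, chosen independently of the gates. Then*

$$\mathbb E\|\nabla f-\nabla f_\Gamma\|^2\ge(1-C\lambda^{\zeta n})\,\mathbb E\|\nabla f\|^2.$$

*Proof.* See Appendix D.

## 4 Limitations and discussions

**Architecture.** Our pairings are redrawn in every layer, whereas the experiments in [1] repeat a fixed entangler. The theorems do not cover that circuit, or independent uniform Euler angles.

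**Training horizon.** The guarantees hold at a random initial point and in a ball around it. We do not prove convergence to a good minimum.

**Typical CNOT circuits.** In (C), a weight-one path cannot move between sites, so the argument for Theorem 2 does not apply. For that ensemble we claim only Theorem 1.

**Constants and scope.** The constants are large and unoptimized, and we report no experiments. Theorem 3 limits weight truncation, not all classical algorithms.

## 5 Conclusion

An exponentially small gradient need not be expensive to compute. For randomly paired circuits below an explicit linear depth, almost all of its mean square comes from Pauli paths that make only short excursions from weight one. Summing those paths gives the linear cost sought in [1] together with a relative accuracy guarantee. Fixed lattices and long training trajectories remain open.

## Appendix A Pauli path identities

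For a fixed matching, put $p(s\to s')=\mathbb E\langle s',U_t^\dagger sU_t\rangle^2$. This kernel is doubly stochastic and factors over pairs. By invariance under single-qubit rotations, it depends only on the supports of $s$ and $s'$. Call a site *occupied* if it lies in the support. Then:

- An empty pair stays empty.
- A pair with one occupied site keeps weight one with probability $\lambda$, and otherwise gets weight two.
- A doubly occupied pair drops to weight one with probability $\frac23(1-\lambda)$, and otherwise keeps weight two.

For (H), both probabilities are $6/15$. For (C), they follow because CNOT maps 2 of the 6 weight-one Paulis, and 4 of the 9 weight-two Paulis, to weight one.

Start this chain at $Z_i$ with probability $o_i^2$, using a fresh matching at each step. Its weights $(w_t)$ form a Markov chain. Let $N_t$ count the generators in layer $t$ that anticommute with $s_{t-1}$. This is 8 per nonempty pair in (H), and 2 per occupied site in (C). Hence

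$$2L\le N:=\sum_tN_t\le8(L+\mathcal A),\qquad \mathcal A:=\sum_{t=1}^Lw_t\mathbf 1[w_t\ge2].\tag{1}$$

Define $T_k(h)^2=\sum_{j_1,\dots,j_k}(D_{j_1}\cdots D_{j_k}h)^2$. In particular, $T_0(h)=|h|$ and $T_1(h)=\|\nabla h\|$.

**Lemma 1.** *Given the matchings and any fixed sequence of derivatives, distinct paths contribute orthogonally. If membership in $\Gamma$ depends only on weights, then*

$$\mathbb E\,T_k(f_\Gamma)^2=\mathbb E[3^{-w_L}N^k;\Gamma].$$

*For $k=1$, counting only derivatives in layer $t$ replaces $N$ by $N_t$.*

*Proof.* We extend the orthogonality argument of [5, 6] to derivatives. The derivative $D_{t,e,a}$ kills the factor $\langle s_t,U_t^\dagger s_{t-1}U_t\rangle$ if $\sigma_a$ commutes with $s_{t-1}$. Otherwise it replaces $s_{t-1}$ in that factor by $i\sigma_as_{t-1}$. This replacement preserves both $N_t$ and the transition probability. So exactly $N^k$ derivative sequences survive, all with the same second moment.

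Multiplying each layer on both sides by independent uniform Pauli strings preserves its law. It multiplies each factor by signs that are characters of the factor's two strings. For distinct paths and the same derivative sequence, the product of these signs averages to zero.

Finally, given its support, $s_L$ has uniform labels independent of the past. Each qubit of $\rho$ has a unit Bloch vector, so $\operatorname{tr}(\rho s_L)^2$ averages to $3^{-w_L}$. ∎

**Lemma 2.** *For the same sets $\Gamma$,*

$$\mathbb E\sup_{B(r)}T_k(f_\Gamma)^2\le2\,\mathbb E[3^{-w_L}N^ke^{3r\sqrt N};\Gamma].$$

*Proof.* We have $h(e^\theta U)=\sum_l(\theta\cdot D)^lh(U)/l!$ for every polynomial $h$ in the gate entries and their conjugates. Applying this to the $k$th derivatives gives $\sup_{B(r)}T_k\le\sum_lr^lT_{k+l}/l!$. By Cauchy–Schwarz, the square of the right side is at most $2\sum_l(2r^2)^lT_{k+l}^2/(l!)^2$. Now use Lemma 1 and $\sum_l(2r^2N)^l/(l!)^2\le e^{2r\sqrt{2N}}$. ∎

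## Appendix B Proof of Theorem 1

### B.1 One step of the weight chain

Let $w'$ be the weight following $w$, so that $w/2\le w'\le2w$. The expected number of doubly occupied pairs is $\binom w2/(n-1)$. Therefore

$$\mathbb Ew'=g(w,n):=w+(1-\lambda)w\Big(1-\frac{4(w-1)}{3(n-1)}\Big).$$

With $w_*=(3n+1)/4$, this becomes

$$\mathbb Ew'-w_*=(w-w_*)\Big(1-\frac{4(1-\lambda)w}{3(n-1)}\Big).\tag{2}$$

The last factor lies in $[0,1]$ for $n\ge9$.

For concentration, reveal the partner of one unmatched occupied site at a time, together with the output weight of that pair. This takes at most $w$ steps. Suppose $v$ of the remaining $m$ sites are occupied. The next step reveals a weight of 1 or 2, and leaves expected weight $g(v-1,m-2)$ or $g(v-2,m-2)$. When both are possible, they differ by

$$\Big|1+(1-\lambda)\Big(1-\frac{8(v-2)}{3(m-3)}\Big)\Big|\le2.$$

Each increment of the Doob martingale therefore has range at most 3. Hoeffding's lemma gives, for $\beta>0$,

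$$\mathbb Ee^{\beta|w'-\mathbb Ew'|}\le2e^{2\beta^2w}.\tag{3}$$

### B.2 Paths away from and near equilibrium

Fix $\eta\in(0,1/10]$; constants in this subsection depend on $\eta$. Put $\kappa=\eta^2/50$ and $\mathcal W=\{w:|w-w_*|\le\eta n\}$.

**Lemma 3.** *There is a function $\Psi(w)\ge3^{-w}$, with $\Psi(2)\le C$, such that for all $w\ge2$ outside $\mathcal W$,*

$$\mathbb E[e^{\kappa w'}\Psi(w');\,w'\ge2]\le\Psi(w)/5.$$

*Proof.* Let $\beta=\eta/5$ and $\Psi_0(w)=e^{\beta(|w-w_*|-w_*)}$. Then $e^{-\beta w}\le\Psi_0(w)\le1$. Outside $\mathcal W$, (2) gives $|\mathbb Ew'-w_*|\le|w-w_*|-\frac45\eta w$. Together with (3) and $w'\le2w$, this yields

$$\mathbb E[e^{\kappa w'}\Psi_0(w')]\le2e^{-\eta^2w/25}\Psi_0(w).$$

Choose a constant $K$ for which $2e^{-\eta^2K/25}\le1/10$. Put

$$b_0=100e^{2\kappa K},\qquad b(w)=b_0^{K+1-w}\mathbf 1[w\le K],\qquad \Psi=\Psi_0+b.$$

If $w>2K$, then $b(w')=0$ and the claim follows.

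If $w\le2K$, two occupied sites are paired with probability $O(1/n)$. That event contributes $O(1/n)\Psi(w)$. Outside it, $w'\ge w$, with equality with probability $\lambda^w$. For $K<w\le2K$, the expectation is thus at most $(1/10+O(1/n))\Psi(w)$. For $2\le w\le K$, it is at most

$$(e^\kappa\lambda)^wb(w)+e^{2\kappa K}\Big(\frac{b(w)}{b_0}+1\Big)+O(1/n)\Psi(w)\le(0.17+0.02+O(1/n))\Psi(w).$$

Both bounds are below $\Psi(w)/5$ for large $n$. ∎

**Lemma 4.** *Put $\Lambda=\lambda+8/(n-1)$. For every $L$,*

$$\mathbb E[3^{-w_L}e^{\kappa\mathcal A};\text{ avoids }\mathcal W]\le C\Lambda^L,\tag{4}$$

$$\mathbb E[3^{-w_L};\text{ visits }\mathcal W]\le(n+1)e^{6\eta^2n}2^{-n}.\tag{5}$$

*Proof.* An excursion starts at weight 2. By Lemma 3, its first $j$ time points, weighted by $e^{\kappa\cdot\text{area}}$ and by $\Psi$ of the last weight, have total mass at most $e^{2\kappa}5^{1-j}\Psi(2)$. In particular, the tilted mass ending at weight 2 is at most $e^{2\kappa}5^{1-j}$. A return to weight 1 is possible only from weight 2, and has probability at most $1/(n-1)$.

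Let $r_t$ be the tilted mass of paths that avoid $\mathcal W$ up to time $t$ and have $w_t=1$. Then $r_0=1$ and

$$r_t\le\lambda r_{t-1}+\frac{e^{2\kappa}}{n-1}\sum_{j=1}^{t-1}5^{1-j}r_{t-1-j}.$$

Since $\Lambda\ge1/3$ and $e^{2\kappa}\sum_{j\ge1}5^{1-j}3^j<8$, induction gives $r_t\le\Lambda^t$. Separating a possible unfinished last excursion bounds the left side of (4) by

$$r_L+e^{2\kappa}\Psi(2)\sum_{j=1}^L5^{1-j}r_{L-j}\le C\Lambda^L.$$

For (5), double stochasticity makes $\pi(w)=\binom nw3^w4^{-n}$ stationary, and $\sum_w\pi(w)3^{-w}=2^{-n}$. Starting at $w$, the expectation of $3^{-w_j}$ is therefore at most $2^{-n}/\pi(w)$ at every time $j$. For $w\in\mathcal W$, the standard binomial estimate gives

$$\pi(w)\ge\frac{e^{-\frac{16}3n(w/n-3/4)^2}}{n+1}\ge\frac{e^{-6\eta^2n}}{n+1}.$$

Apply the Markov property at the first visit to $\mathcal W$. ∎

### B.3 Error and running time

Choose $\eta$ with $6\eta^2\le\frac\zeta2\ln(1/\lambda)$. For $L\le(\alpha_*-\zeta)n$, the right side of (4) is at most $C\lambda^L$, and that of (5) is at most $e^{-cn}\lambda^L$.

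We claim that for $k\le2$, $0\le A\le n$ and $R\le c\min(L,\sqrt n)$,

$$\mathbb E[3^{-w_L}N^ke^{3R\sqrt{N/L}};\,\mathcal A\ge A]\le Ce^{9R-cA}L^k\lambda^L.\tag{6}$$

On paths avoiding $\mathcal W$, combine (4) with the following bounds, the first two of which come from (1):

$$3R\sqrt{N/L}\le9R+\kappa\mathcal A/4,\qquad N^k\le CL^ke^{\kappa\mathcal A/4},\qquad \mathbf 1[\mathcal A\ge A]\le e^{\kappa(\mathcal A-A)/2}.$$

On the other paths, $N\le8nL$. The extra factor $(8n)^ke^{9R\sqrt n}$ is absorbed by $e^{-cn}$ when $R/\sqrt n$ is small enough. This proves (6). The same split gives

$$\mathbb E[3^{-w_L}\mathcal A]\le C\lambda^L.\tag{7}$$

Every discarded path has $\mathcal A>A$, so Lemma 2 and (6) give both error bounds. Taking $A=R=0$ in (6) gives the upper bounds on $\mathbb Ef^2$ and $\mathbb E\|\nabla f\|^2$. The paths that always have weight one give the lower bounds $\lambda^L/3$ and $2L\lambda^L/3$.

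For the running time, a string of weight $w$ has at most $15^w$ successors. There are $2^A$ sequences of positive integers with sum at most $A$. Each of the $3nL$ searches therefore examines at most $15\cdot30^A$ partial continuations, at cost $O(A)$ each. Reverse-mode differentiation adds a constant factor [14]. For $A>n$, the error is zero and the cost is $O(P2^n)\le PC^A$. ∎

## Appendix C Proof of Theorem 2

We bound the true signal from below through a martingale, following the second-moment approach to directed polymers [15]. Throughout this appendix, $\lambda=2/5$.

### C.1 One Haar gate

Identify traceless Hermitian two-qubit operators with their Pauli coefficient vectors in $\mathbb R^{15}$. Let $H$ be a unit vector, so that $\operatorname{tr}H^2=4$. Let $x$ be the coefficient vector of $G^\dagger HG$ for a Haar gate $G$. Let $X_i$ be the sum of the squares of its three weight-one coefficients on qubit $i$.

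**Lemma 5.** *For every unit vector $u$, the variable $u\cdot x$ is log-concave, with mean zero and variance $1/15$. Moreover,*

$$\mathbb EX_i=1/5,\qquad \mathbb EX_i^2\le1/14,\qquad \Pr(X_i\le y)\le8\sqrt y.$$

*Proof.* The mean and variance follow from irreducibility of the adjoint representation.

When $H$ has distinct eigenvalues, the eigenvalues of the nested principal minors of $G^\dagger HG$ are uniform on a convex Gelfand–Tsetlin polytope [16]. In an eigenbasis of $u$, the variable $u\cdot x$ is a linear function of the diagonal, and hence of these eigenvalues. It is therefore log-concave. Repeated eigenvalues follow by taking limits. A log-concave variable of variance $v$ has density at most $v^{-1/2}$ [17]. Since $X_1\ge x_{ZI}^2$, this gives the probability bound.

For the remaining moment, expand in Schur polynomials $s_\mu$ and use Schur orthogonality:

$$\mathbb E\big[\operatorname{tr}((Z\otimes I)G^\dagger HG)\big]^4=\sum_{\mu\vdash4}d_\mu\frac{s_\mu(Z\otimes I)s_\mu(H)}{s_\mu(I)}.$$

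Here $d_\mu$ is the dimension of the corresponding representation of $S_4$. With $q=\operatorname{tr}H^4\ge4$, the values are:

| $\mu$ | $(4)$ | $(3,1)$ | $(2,2)$ | $(2,1,1)$ | $(1^4)$ |
|---|---|---|---|---|---|
| $d_\mu$ | 1 | 3 | 2 | 3 | 1 |
| $s_\mu(I)$ | 35 | 45 | 20 | 15 | 1 |
| $s_\mu(H)$ | $2+q/4$ | $-2-q/4$ | 4 | $-2+q/4$ | $2-q/4$ |

The operator $Z\otimes I$ is the case $q=4$. The sum equals $8(20-q)/35$, so $\mathbb Ex_{ZI}^4=(20-q)/1120\le1/70$. The three coefficients on one qubit have a rotation-invariant law. Hence $\mathbb EX_i^2=5\,\mathbb Ex_{ZI}^4\le1/14$. ∎

### C.2 The weight-one mass

Evolve any fixed Hermitian operator through independent layers. Let $h_t(i)$ be the sum of squares of its weight-one coefficients on site $i$ after $t$ layers.

For a pair $e=\{i,j\}$, the 15 incoming coefficients supported in $e$ have squared norm at least $h_{t-1}(i)+h_{t-1}(j)$. Apply Lemma 5 to their direction, using an arbitrary direction if they vanish. This gives

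$$h_t(i)\ge X_i\big(h_{t-1}(i)+h_{t-1}(j)\big).$$

Given the past and the matching, the variables for different pairs are independent.

For any probability vector $m_0$, use these same variables to define

$$m_t(i)=\frac{X_i}{\lambda}\big(m_{t-1}(i)+m_{t-1}(j)\big),\qquad M_t=\sum_im_t(i),\qquad Q_t=\sum_im_t(i)^2.$$

Then $M_t$ is a positive martingale. If $h_0=\bar h\,m_0$, then $h_t\ge\bar h\lambda^tm_t$.

**Lemma 6.** *Put $\omega=25/28$. There is an absolute $\nu\in(0,1/4)$ such that, for every operator, every $m_0$ and all $t\le n$,*

$$\mathbb EM_t^2\le C,\qquad \mathbb EQ_t\le\omega^tQ_0+C/n,\qquad \mathbb EM_t^{-\nu}\le C.$$

*Proof.* **Second moments.** Let $m(e)$ be the total $m_{t-1}$-mass of the pair $e$ in layer $t$, and put $J_t=\sum_em(e)^2$. The variable $X_e=X_i+X_j$ lies in $[0,1]$ and has mean $\lambda$. Averaging over the matching and using Lemma 5 gives

$$\mathbb EJ_t\le\mathbb EQ_{t-1}+\frac{\mathbb EM_{t-1}^2}{n-1},\qquad \mathbb EQ_t\le\omega\,\mathbb EJ_t,\qquad \mathbb E(M_t-M_{t-1})^2\le\tfrac32\mathbb EJ_t.$$

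Summing the first two inequalities gives

$$\sum_{u\le t}\mathbb EJ_u\le\frac{28}3\Big(1+\frac1{n-1}\sum_{u<t}\mathbb EM_u^2\Big).$$

The third then gives $\mathbb EM_t^2\le15+\frac{14}{n-1}\sum_{u<t}\mathbb EM_u^2$. The discrete Grönwall inequality proves the first claim. The second claim follows, as does $\sum_{u\le n}\mathbb EJ_u\le C$.

**Probability of a drop.** Let $\tau$ be the first time that $M$ is below $1/2$. Optional stopping and Cauchy–Schwarz give

$$1\le\tfrac12+\sqrt{\mathbb EM_t^2\,\Pr(\tau>t)}.$$

Thus $\Pr(\tau>t)\ge p_0$ for an absolute $p_0>0$.

**Size of a drop.** Condition on the past and on the matching at time $u$. Put $p_e=m(e)/M_{u-1}$ and $I=\sum_ep_e^2$, so that $M_u/M_{u-1}=\sum_ep_eX_e/\lambda$. For $y\le1/4$, we bound the probability that this ratio is below $2y$ in two ways.

- Hoeffding's inequality gives $e^{-2/(25I)}\le CI^2$.
- On this event, the pairs with $X_e<2y$ carry at least half of the weight $p$. Markov's inequality and Lemma 5 give $C\sqrt y$.

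The geometric mean of these bounds is $CIy^{1/4}$. On $\{\tau\ge u\}$, we have $M_{u-1}\ge1/2$ and $I\le4J_u$. Summing over $u$ yields

$$\Pr(\tau\le t,\ M_\tau<y)\le Cy^{1/4}.$$

Increasing $C$ extends this to all $y\le1$. Integrating the tail shows that, for small enough $\nu$,

$$\mathbb E[M_\tau^{-\nu};\tau\le t]\le1-p_0+\frac{C\nu}{1/4-\nu}\le1-\frac{p_0}2.$$

**Restarting.** Let $K_t$ be the supremum of $\mathbb EM_u^{-\nu}$ over $u\le t$, all operators and all $m_0$. After time $\tau$, the process divided by $M_\tau$ is a process of the same kind. Hence $K_t\le2+(1-p_0/2)K_{t-1}$. Since $K_0=1$, we get $K_t\le4/p_0$. ∎

### C.3 Lower bounds on the gradient and the output

Let $f^{(t)}$ sum the paths with $w_{t-1}=w_t=1$. Let $\mathbf g$ be the vector whose components in layer $t$ are those of $\nabla f^{(t)}$. By Lemma 1, $N_t\le8w_{t-1}$ and (7),

$$\mathbb E\|\nabla f-\mathbf g\|^2\le16\,\mathbb E[3^{-w_L}\mathcal A]\le C\lambda^L,\qquad \sum_t\mathbb E(f-f^{(t)})^2\le C\lambda^L.\tag{8}$$

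Fix $t>L/2$. Evolve $O$ through layers $1,\dots,t-1$, and evolve $2^n\rho$ through layers $L,\dots,t+1$. These evolutions are independent of each other and of layer $t$. Let $v_e,u_e\in\mathbb R^{15}$ be their respective weight-one parts on $e$. Then

$$f^{(t)}=\sum_eu_e\cdot(U_{t,e}^\dagger v_eU_{t,e}),\qquad \|\mathbf g_t\|^2=\sum_e|v_e|^2|u_e|^2\xi_e.$$

Here $\xi_e$ is the squared gradient of one summand after normalizing $u_e$ and $v_e$, with arbitrary unit vectors replacing zero ones. Each nonidentity Pauli anticommutes with 8 generators. So, given the other layers and the matching, the $\xi_e$ are independent, lie in $[0,8]$, and have mean $8/15$.

Apply Section C.2 to both evolutions, starting from $m_0(i)=o_i^2$ and $m'_0(i)=1/n$. Put $a_i=m_{t-1}(i)$ and $b_i=nm'_{L-t}(i)$. If $j(i)$ is the partner of $i$ in layer $t$, then

$$\|\mathbf g_t\|^2\ge\lambda^LS,\qquad S:=\sum_ia_ib_{j(i)}\xi_{\{i,j(i)\}}.$$

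Write

$$M=\sum_ia_i,\quad M'=\frac1n\sum_ib_i,\quad Q=\sum_ia_i^2,\quad Q'=\frac1n\sum_ib_i^2,\quad \bar S=\frac8{15}MM'.$$

Let $\mathbb E_t$ average over layer $t$. A specified pair occurs with probability $1/(n-1)$, and two specified disjoint pairs with probability $1/((n-1)(n-3))$. Therefore

$$\mathbb E_tS\ge\bar S-\frac{\sqrt{nQQ'}}{n-1},\qquad \mathbb E_tS^2\le\frac{n^2\bar S^2}{(n-1)(n-3)}+\frac{128nQQ'}{n-1}.$$

It follows that $\mathbb E_t(S-\bar S)^2\le C(\bar S^2/n+QQ')$. By Lemma 6 and independence,

$$\mathbb E(S-\bar S)^2\le C(\omega^{t-1}+1/n)\le C/L,\qquad \Pr(MM'<x)\le Cx^\nu.$$

Thus, for $0<x\le1$,

$$\Pr(S<x/4)\le p(x):=Cx^\nu+\frac C{Lx^2}.$$

**The gradient.** With probability at least $1-2p(x)$, at least half of the layers $t>L/2$ have $S\ge x/4$. In that case $\|\mathbf g\|^2\ge xL\lambda^L/16$. Combining this with (8) and Markov's inequality gives

$$\Pr\big(\|\nabla f\|^2<xL\lambda^L/64\big)\le Cp(x).\tag{9}$$

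**The output.** By (8), some $t>L/2$ has $\mathbb E(f-f^{(t)})^2\le C\lambda^L/L$. Condition on everything except the gates in that layer. Then $f^{(t)}$ is a sum of independent log-concave variables, and so is log-concave. Its variance is $\sum_e|v_e|^2|u_e|^2/15\ge\lambda^LS/120$, which is at least $x\lambda^L/480$ except with probability $p(x)$. The density bound gives $\Pr(|f^{(t)}|\le2x\lambda^{L/2})\le p(x)+C\sqrt x$. By Markov's inequality,

$$\Pr\big(|f|<x\lambda^{L/2}\big)\le Cp(x).\tag{10}$$

### C.4 Completing the proof

Take $x=\max(\delta^{C_1},L^{-1/3})$ for a large constant $C_1$, and put $y=\delta^{C_1}/8$. By (9) and (10), except with probability $\delta/3+CL^{-c}$,

$$|f|\ge y\lambda^{L/2},\qquad \|\nabla f\|\ge y\sqrt L\,\lambda^{L/2}.$$

By Theorem 1 with $R=0$, the two errors are at most $\varepsilon$ times these lower bounds, except with probability $Ce^{-cA}/(\varepsilon y)^2$. This is at most $\delta/3$ for the stated $A$.

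Finally, Lemma 2 and (6) with $k=2$ give $\sup_{B(c/\sqrt L)}T_2(f)\le C\delta^{-1/2}L\lambda^{L/2}$, except with probability $\delta/3$. The cosine between $\nabla f_A$ and $\nabla f$ is at least $1/2$. For a step parameter $\tau\le c$, Taylor's theorem therefore gives

$$f(e^\theta U)-f(U)\le\big(-\tau y/2+C\tau^2\delta^{-1/2}\big)\lambda^{L/2}.$$

Taking $\tau$ to be a small constant multiple of $y\sqrt\delta$ proves the descent claim. ∎

## Appendix D Proof of Theorem 3

We first show that $\mathbb Ef^2\ge\frac232^{-n}$ at every depth, using the biased walk of [11, 12].

Let $E_0$ contain each site independently with probability $1/3$. A string $s$ of weight $w$ satisfies $\Pr(\operatorname{supp}s\subseteq E_0)=3^{-w}$. Averaging this indicator over a Haar layer updates the set as follows. A pair with exactly one site in the set is included entirely with probability $1/5$, and is removed otherwise. Other pairs are unchanged. Lemma 1 and permutation symmetry then give $\mathbb Ef^2=\mathbb E|E_L|/n$.

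The process $4^{|E_t|}$ is a martingale of mean $2^n$. Tilt the law by this martingale. Under the tilted law $\widetilde{\mathbb E}$, the set $E_0$ has density $2/3$, and a split pair is included with probability $4/5$. Hence $|E_t|$ is a submartingale, and

$$\mathbb E|E_L|=2^n\,\widetilde{\mathbb E}\big[|E_L|4^{-|E_L|}\big]\ge2^{-n}\cdot\frac{2n}3.$$

By Lemma 1 and (1), $\mathbb E\|\nabla f\|^2\ge\frac43L2^{-n}$.

With $\eta=1/10$, every path in $\Gamma$ avoids $\mathcal W$. Orthogonality, (1) and (4) give

$$\mathbb E\|\nabla f_\Gamma\|^2\le CL\Lambda^L\le CL\lambda^{\zeta n}2^{-n}$$

for $L\ge(\alpha_*+\zeta)n$. Orthogonality also gives $\mathbb E\|\nabla f-\nabla f_\Gamma\|^2=\mathbb E\|\nabla f\|^2-\mathbb E\|\nabla f_\Gamma\|^2$, which proves the theorem. ∎
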